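\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}

\begin{document}

\title[Projection constants of commutants]{Projection constants of the commutant of $C(X)$ in crossed products and \'etale groupoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma=(X,\sigma)$ be a homeomorphism of a compact space. De Jeu and Tomiyama determined when the commutant of $C(X)$ in $C^*(\Sigma)$ is the range of a norm one projection. For metrisable $X$ we compute the least norm of an arbitrary projection onto it. The answer is an explicit formula in the jumps of the local period of $\sigma$; it shows when the commutant is complemented, and which projection constants occur. For completely bounded projections onto the algebra of the interior of the isotropy, the same formula holds for all actions of countable groups on second countable locally compact Hausdorff spaces, and for all second countable Hausdorff \'etale groupoids with amenable isotropy. It is a lower bound for every Hausdorff \'etale groupoid, and we show by examples that equality can fail in that generality. We also find the projection constant of the commutant in $\ell^1(\Sigma)$, and settle the question of when a norm one projection onto it is unique.
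\end{abstract}

\maketitle

\section{Introduction}

A homeomorphism $\sigma$ of a compact Hausdorff space $X$ gives rise to a crossed product Banach algebra $\ell^1(\Sigma)$ and a crossed product $C^*$-algebra $C^*(\Sigma)$, where $\Sigma=(X,\sigma)$. The commutants $C(X)'_1$ and $C(X)'_*$ of $C(X)$ in these algebras are maximal abelian. Write $U_k$ for the interior of the fixed point set of $\sigma^k$. Following an announcement in \cite{ST}, de Jeu and Tomiyama proved that there is a norm one projection from $C^*(\Sigma)$ onto $C(X)'_*$ exactly when every $U_k$ is closed, and they obtained the same criterion for positive projections from $\ell^1(\Sigma)$ onto $C(X)'_1$ \cite[Theorems~5.4 and~5.7]{dJT}. Brown, Nagy, Reznikoff, Sims and Williams extended the first result to a Hausdorff \'etale groupoid $G$: if $H$ is the interior of the isotropy, then there is a conditional expectation from $C^*_r(G)$ onto $C^*_r(H)$ exactly when $H$ is closed \cite[Proposition~4.1]{BNRSW}. When $H$ is abelian, $C^*_r(H)$ is again maximal abelian \cite[Section~5]{CRST}.

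These results leave open whether there is any bounded projection when the closedness condition fails, and how large its norm has to be. We answer both questions. Let $n(x)$ be the least $n\geq1$ with $x\in U_n$, or $\infty$ if there is none. For $S\subset X$ and an integer $q\geq2$, let $D_q(S)$ be the closure of
\begin{equation}\label{e:DZ}
\bigcup_{d\geq1}\Bigl\{x\in\overline{\{y\in S:n(y)=d\}}\;:\;n(x)\geq qd\Bigr\}.
\end{equation}
We show in Theorem~\ref{t:cstar} that, for metrisable $X$, the least norm of a projection from $C^*(\Sigma)$ onto $C(X)'_*$ is
\begin{equation}\label{e:formula}
1+\sup\Bigl\{\,\sum_{j=1}^m2\Bigl(1-\frac1{q_j}\Bigr)\;:\;m\geq0,\ D_{q_1}\cdots D_{q_m}(X)\neq\emptyset\Bigr\}.
\end{equation}
Thus $C(X)'_*$ is complemented exactly when some iterate $D_2^m(X)$ is empty, which can fail even for countable $X$. The case $D_2(X)=\emptyset$ is that of de Jeu and Tomiyama. The finite values of \eqref{e:formula} are $1,2,\frac73,\frac52,\frac{13}5,\dots,3,\frac{10}3,\dots$, and on a closed connected manifold only $1$ and $3$ occur.

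Our main result, Theorem~\ref{t:main}, is the groupoid version, in which $n(x)/d$ becomes the index of $H_x$ in a limit of neighbouring groups $H_y$. For every Hausdorff \'etale groupoid, the analogue of \eqref{e:formula} is a lower bound for the completely bounded norm of a projection onto $C^*_r(H)$. It is the exact minimum if $G$ is second countable and either the limit groups are amenable or $G$ is suitably graded. This includes every action of a countable group, amenable or not, on a second countable locally compact Hausdorff space. One would like equality for all Hausdorff \'etale groupoids, but this is false: in Section~\ref{s:counter} we show that neither hypothesis can be omitted.

The algebra $\ell^1(\Sigma)$ behaves differently. For metrisable $X$ its subalgebra $C(X)'_1$ is always complemented, with constant $1$ or $2$. The uniqueness of norm one projections onto $C(X)'_1$ was left open in \cite[Section~1]{dJT}. We show in Theorem~\ref{t:lone} that such a projection, when it exists, is unique if and only if $U_1\neq\emptyset$.

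Sums as in \eqref{e:formula} are familiar from projections of $C(K)$ onto its subalgebras. After work of Isbell and Semadeni \cite{IS} and Amir \cite{Am}, Ditor \cite{Di1,Di2} obtained lower bounds of this form from iterated derived sets of a decomposition of $K$. Our sets $D_q(S)$ and our inductive lower estimate are modelled on his, and lower semicontinuous sections are used to construct norm one projections in \cite{Di2}. The new points here are a matrix version of the estimate, which needs no commutativity, and a construction showing that the resulting bound is attained.

\medskip
The paper is arranged in the following way.

Section~\ref{s:prelim} fixes notation and introduces limit groups and admissible functions. In Section~\ref{s:lower} we obtain an admissible function from a projection. In Section~\ref{s:upper} we go in the opposite direction and deduce the main theorem. Section~\ref{s:homeo} treats $C^*(\Sigma)$ and $\ell^1(\Sigma)$, and Section~\ref{s:counter} contains the two counterexamples. The purely topological arguments, which do not depend on Sections~\ref{s:lower}--\ref{s:counter}, are in the Appendix.

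\section{Preliminaries}\label{s:prelim}

For a closed subspace $B$ of a Banach space $A$, let $\lambda(B,A)$ be the infimum of the norms of the projections from $A$ onto $B$, with $\inf\emptyset=\infty$. For $C^*$-algebras, $\lambda_\cb(B,A)$ is defined in the same way with the completely bounded norm. The two agree if $B$ is commutative \cite[Theorem~3.9]{Pa}. Linear maps are applied to matrices entrywise.

Throughout, $G$ is a locally compact Hausdorff \'etale groupoid with non-empty unit space $X$ and range and source maps $r,s$. Put $G_x=s^{-1}(x)$ and $G^x_x=G_x\cap r^{-1}(x)$. Let $H$ be the interior of $\bigcup_xG^x_x$, and let $H_x=H\cap G_x$. We write $A=C^*_r(G)$, and $L_x$ for the regular representation on $\ell^2(G_x)$, with standard basis $(e_\alpha)$. As in \cite[II.4.2]{Re}, elements of $A$ are regarded as functions in $C_0(G)$, so that
\[
\langle L_x(a)e_\beta,e_\alpha\rangle=a(\alpha\beta^{-1})\qquad(\alpha,\beta\in G_x).
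\]
A function in $C_c(G)$ supported in an open bisection has $C^*$-norm equal to its supremum norm. Let $B\cong C^*_r(H)$ be the closure of $C_c(H)$ in $A$. Its elements vanish off $H$.

For a subgroup $K$ of $G^x_x$, denote the canonical unitaries of $C^*_r(K)$ by $u_g$. Compressing $L_x$ to $\ell^2(K)$ gives a complete contraction
\[
E_{x,K}:A\to C^*_r(K),\qquad E_{x,K}(f)=\sum_{g\in K}f(g)u_g\quad(f\in C_c(G)).
\]
Put $E_x=E_{x,H_x}$. Its restriction $\pi_x$ to $B$ is a $*$-homomorphism onto $C^*_r(H_x)$. If $K\supset H_x$, we view $C^*_r(H_x)$ as a subalgebra of $C^*_r(K)$, and then $E_{x,K}|_B=\pi_x$. Splitting $G_x$ into the sets $H_{r(\gamma)}\gamma$ shows that $L_x|_B$ is a direct sum of representations $\pi_y$. Hence
\[
\pi=(\pi_x)_{x\in X}:B\to\prod_xC^*_r(H_x)
\]
is injective, and therefore completely isometric.

\medskip
Let $y_i\to x$ be a net in $X$. For $g\in G_x$, take an open bisection containing $g$, and let $g^{(i)}$ be its element with source $y_i$. This is defined for large $i$, it converges to $g$, and any net with sources $y_i$ converging to $g$ eventually agrees with it. We write $y_i\to(x,K)$, and call $K\subset G_x$ a \emph{limit group}, if eventually $g^{(i)}\in H$ for each $g\in K$, and eventually $g^{(i)}\notin H$ for each $g\in G_x\setminus K$. This is the \'etale form of Chabauty convergence of $H_{y_i}$ to $K$. The following facts are immediate.
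\begin{enumerate}[\upshape (i)]
\item $K\subset G^x_x$, and for $g,h\in K$ we eventually have $(gh^{-1})^{(i)}=g^{(i)}(h^{(i)})^{-1}$. So $K$ is a group, and it is abelian if all $H_y$ are. It contains $H_x$, since $H$ is open.
\item By compactness of $\{0,1\}^{G_x}$, every net converging to $x$ has a subnet with a limit group. If $G$ is second countable, the same holds for sequences and subsequences.
\item The union of all limit groups is $\overline H$.
\end{enumerate}

For $S\subset X$ and an integer $q\geq2$, let $D_q(S)$ be the closure of the set of those $x$ for which there is a net $y_i\to(x,K)$ in $S$ with $[K:H_x]\geq q$. Put
\[
\kappa(q)=2(1-1/q)\qquad(q=1,2,\dots,\infty).
\]
For a tuple $\bq=(q_1,\dots,q_m)$ of integers $\geq2$, possibly empty, put $X_\bq=D_{q_1}\cdots D_{q_m}(X)$ and $\kappa(\bq)=\sum_j\kappa(q_j)$. We define
\[
\rho(G)=\sup\{\kappa(\bq):X_\bq\neq\emptyset\},\qquad\rk(G)=\sup\{m:D_2^m(X)\neq\emptyset\}.
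\]
Then $\rk(G)\leq\rho(G)\leq2\rk(G)$, and both numbers vanish exactly when $H$ is closed.

A function $w:X\to[0,\infty)$ is \emph{admissible} if
\[
\liminf_iw(y_i)\geq w(x)+\kappa([K:H_x])\qquad\text{whenever }y_i\to(x,K).
\]
By (ii), such a function is lower semicontinuous. Proposition~\ref{p:admissible} shows that $\rho(G)$ is the least possible supremum of an admissible function.

\medskip
Finally, let $G=\Z\ltimes X$ come from $\Sigma=(X,\sigma)$, and write $\rho(\Sigma)$ and $\rk(\Sigma)$ for its invariants. Let $\delta$ be the unitary implementing $\sigma$. The algebra $\ell^1(\Sigma)$ consists of the series $\sum_kf_k\delta^k$ with $f_k\in C(X)$ and finite norm $\sum_k\|f_k\|_\infty$. By \cite[Section~2]{dJT}, such a series lies in $C(X)'_1$ exactly when $f_k\in C_0(U_k)$ for all $k$, and $C(X)'_*$ is the closure of $C(X)'_1$ in $C^*(\Sigma)$. Thus $A=C^*(\Sigma)$ and $B=C(X)'_*$. We have $H_x=n(x)\Z$, read as $\{0\}$ if $n(x)=\infty$. A convergent net has limit group $d\Z$, with $d\geq1$, exactly when eventually $n(y_i)=d$. So the two definitions of $D_q(S)$ agree, and \eqref{e:formula} equals $1+\rho(\Sigma)$.

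\section{Lower bounds for projections}\label{s:lower}

In this section $G$ is arbitrary. We bound completely bounded projections from below in terms of $\rho(G)$, and bounded projections in terms of $\rk(G)$. Both estimates measure how much the value of a projection at a point depends on the argument away from that point.

Let $W\subset X$ be open. A matrix over $C_c(G)$ \emph{vanishes over} $W$ if its entries vanish on $r^{-1}(W)\cup s^{-1}(W)$. It \emph{lives over} $W$ if its entries vanish outside $r^{-1}(W)\cap s^{-1}(W)$. It \emph{vanishes near} $x$ if it vanishes over some open neighbourhood of $x$. If $a$ vanishes over $W$ and $c$ lives over $W$, then $a$ and $c$ are orthogonal, in the sense that $a^*c=ac^*=0$. Consequently $\|a+c\|=\max(\|a\|,\|c\|)$.

\begin{lem}\label{l:cut}
Let $y\in X$, and let $c$ be a matrix over $C_c(G)$ each of whose entries is supported in an open bisection meeting $H_y$. Then there is $\varphi\in C_c(X)$, with $0\leq\varphi\leq1$ and $\varphi=1$ near $y$, such that $\varphi c$ has entries in $C_c(H)$ and $c-\varphi c$ vanishes near $y$. Moreover, $\|c-t\varphi c\|\leq\|c\|$ for $t=1,2$.
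\end{lem}

\begin{proof}
If $V$ is one of the bisections, then $r(V\cap H)=s(V\cap H)$ is an open neighbourhood of $y$. An element of $V$ with range or source in this set lies in $H$. Take $\varphi$ supported in the intersection of these finitely many neighbourhoods. Then $\varphi c=c\varphi$ has entries in $C_c(H)$, and $c-\varphi c$ vanishes over the interior of $\{\varphi=1\}$. The norm estimate follows from $|1-t\varphi|\leq1$.
\end{proof}

For $\bh=(h_1,\dots,h_n)\in(G^x_x)^n$, define
\[
\omega_\bh(a)=\frac1n\sum_{\mu,\nu=1}^na_{\mu\nu}(h_\mu h_\nu^{-1})\qquad(a\in M_n(A)).
\]
This is the state given by the unit vector $n^{-1/2}(e_{h_1},\dots,e_{h_n})$ in $\ell^2(G_x)^n$.

\begin{prop}\label{p:lowercb}
If $P$ is a completely bounded projection from $A$ onto $B$, then there is an admissible function $N$ with $N\leq\|P\|_\cb-1$.
\end{prop}

\begin{proof}
Let $N(x)$ be the supremum of $\re\omega_\bh(P(a))$ over all $n\geq1$, all $\bh\in H_x^n$, and all contractions $a\in M_n(C_c(G))$ vanishing near $x$. Then $N\geq0$.

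Fix such $n$, $\bh$ and $a$, and an open $W\ni x$ over which $a$ vanishes. Choose $v_\mu\in C_c(H)$, with $0\leq v_\mu\leq1$, equal to $1$ near $h_\mu$ and supported in an open bisection contained in $H\cap r^{-1}(W)$. The matrix $b=(\frac1nv_\mu v_\nu^*)$ is a contraction in $M_n(B)$ that lives over $W$, and $\omega_\bh(b)=1$. Therefore
\[
\re\omega_\bh(P(a))+1=\re\omega_\bh(P(a+b))\leq\|P\|_\cb.
\]
This proves that $N\leq\|P\|_\cb-1$.

Now suppose that $y_i\to(x,K)$, and let $q$ be an integer with $1\leq q\leq[K:H_x]$. Choose $g_1,\dots,g_q\in K$ with $g_jg_l^{-1}\notin H_x$ for $j\neq l$. Choose $v'_j\in C_c(G)$, with $0\leq v'_j\leq1$, equal to $1$ near $g_j$ and supported in an open bisection. Put
\[
k_{\mu j}=h_\mu g_j,\qquad z_{\mu j}=v_\mu v'_j.
\]
Each $z_{\mu j}z_{\nu l}^*$ is supported in an open bisection, lives over $W$, and equals $1$ near $k_{\mu j}k_{\nu l}^{-1}$. Let $(\theta_{jl})$ be the $q\times q$ matrix with diagonal entries $1-2/q$ and all other entries $-2/q$. It is a self-adjoint unitary, and its entries add up to $-q$. Define $nq\times nq$ matrices by
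\[
\tilde a=a\otimes1_q,\qquad c_{\mu j,\nu l}=\tfrac1n\theta_{jl}\,z_{\mu j}z_{\nu l}^*.
\]
The scalar matrix $(\frac1n\theta_{jl})_{\mu j,\nu l}$ is the tensor product of a rank one projection and a unitary. Hence $c$ is a contraction, and it lives over $W$.

Write $\bk=(k_{\mu j})$ and $\bk^{(i)}=(k_{\mu j}^{(i)})$. For large $i$ we have $y_i\in W$ and $\bk^{(i)}\in H_{y_i}^{nq}$, and $z_{\mu j}z_{\nu l}^*$ equals $1$ at $k^{(i)}_{\mu j}(k^{(i)}_{\nu l})^{-1}$. Apply Lemma~\ref{l:cut} to $c$ and $y_i$ to obtain $\varphi_i$. Then $\tilde a+c-\varphi_ic$ is a contraction vanishing near $y_i$, the matrix $\varphi_ic$ is fixed by $P$, and
\[
\omega_{\bk^{(i)}}(\varphi_ic)=\frac1{nq}\cdot n\sum_{j,l}\theta_{jl}=-1.
\]
It follows that $N(y_i)\geq\re\omega_{\bk^{(i)}}(P(\tilde a+c))+1$. The entries of $P(\tilde a+c)$ are continuous functions on $G$, so
\begin{equation}\label{e:liminf}
\liminf_iN(y_i)\geq\re\omega_\bk(P(\tilde a+c))+1.
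\end{equation}

It remains to evaluate the right hand side. If $j\neq l$, then $k_{\mu j}k_{\nu l}^{-1}\notin H$, and every element of $B$ vanishes there. If $j=l$, then $k_{\mu j}k_{\nu j}^{-1}=h_\mu h_\nu^{-1}$. In that case $c_{\mu j,\nu j}$ lies in $C_c(H)$, because $v'_jv'^*_j\in C_c(X)$, and so it is fixed by $P$. Hence
\begin{align*}
\omega_\bk(P(\tilde a+c))&=\frac1{nq}\sum_j\sum_{\mu,\nu}\Bigl(P(a_{\mu\nu})(h_\mu h_\nu^{-1})+\frac1n\Bigl(1-\frac2q\Bigr)\Bigr)\\
&=\omega_\bh(P(a))+1-\frac2q.
\end{align*}
Thus \eqref{e:liminf} reads $\liminf_iN(y_i)\geq\re\omega_\bh(P(a))+\kappa(q)$. Taking the supremum over $n$, $\bh$, $a$ and $q$ shows that $N$ is admissible.
\end{proof}

If $P$ is only bounded, matrices are not available, and we use random signs instead.

\begin{prop}\label{p:lowerbounded}
If $H$ is not closed, then every bounded projection $P$ from $A$ onto $B$ satisfies $\|P\|^2\geq\rk(G)+3$.
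\end{prop}

\begin{proof}
Let $a_1,\dots,a_n$ be pairwise orthogonal contractions, and let $h_1,\dots,h_n\in H_x$. Every sum $\sum_j\pm a_j$ is a contraction, so averaging over the signs gives
\begin{equation}\label{e:signs}
\sum_j|P(a_j)(h_j)|^2\leq\sum_j\|L_x(P(a_j))e_x\|^2\leq\|P\|^2.
\end{equation}
Let $M(x)$ be the supremum of the left hand side over all such families in which the $a_j$ lie in $C_c(G)$ and vanish near $x$. Fix one such family, vanishing over an open $W\ni x$, and let $y_i\to(x,K)$. Using the same $a_j$ with the elements $h_j^{(i)}$, we see that $M$ is lower semicontinuous.

Suppose that $g\in K\setminus H_x$. Choose a contraction $c\in C_c(G)$ that lives over $W$, is supported in an open bisection, and equals $1$ near $g$. For large $i$, let $\varphi_i$ be given by Lemma~\ref{l:cut} at $y_i$. For $t=1,2$, the contraction $c-t\varphi_ic$ is orthogonal to all $a_j$. Since $P(c)(g)=0$,
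\[
P(c-t\varphi_ic)(g^{(i)})=P(c)(g^{(i)})-t\longrightarrow-t.
\]
Adjoin this contraction and $g^{(i)}$ to the family. For $t=1$ the enlarged family vanishes near $y_i$, and we obtain $\liminf_iM(y_i)\geq M(x)+1$. For $t=2$, inequality \eqref{e:signs} at $y_i$ gives $\|P\|^2\geq M(x)+4$.

By lower semicontinuity, $M\leq\|P\|^2-4$ on $D_2(X)$. Inductively, $M\leq\|P\|^2-3-m$ on $D_2^m(X)$ for all $m\geq1$. Since $M\geq0$, the result follows.
\end{proof}

\section{Projections of minimal norm}\label{s:upper}

We now construct a projection from an admissible function. This will be done for second countable $G$ satisfying one of the following conditions.
\begin{itemize}
\item[(Am)] Every limit group is amenable.
\item[(Gr)] There is a continuous homomorphism from $G$ into a discrete group that is injective on every $G^x_x$.
\end{itemize}
Condition (Am) holds if all $G^x_x$ are amenable, and also if all $H_x$ are abelian. Condition (Gr) holds for the transformation groupoid of any action of a discrete group.

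We need three lemmas. The first is the standard estimate for the off-diagonal part of a block matrix, cf.\ \cite{BCD}.

\begin{lem}\label{l:index}
If $H_x\subset K\subset G^x_x$ are groups, then $\|E_{x,K}-E_x\|_\cb\leq\kappa([K:H_x])$.
\end{lem}

\begin{proof}
This is clear if the index $q$ is infinite. Otherwise, let $p_1,\dots,p_q$ be the projections of $\ell^2(K)$ onto the right cosets of $H_x$, and put $U=\sum_je^{2\pi ij/q}p_j$. For $T=E_{x,K}(a)$ we have
\[
E_x(a)=\sum_jp_jTp_j=\frac1q\sum_{l=0}^{q-1}U^lTU^{-l}.
\]
Hence $T-E_x(a)=\frac1q\sum_{l=1}^{q-1}(T-U^lTU^{-l})$, which gives the bound.
\end{proof}

The next lemma is the only place where (Am) and (Gr) are used. For (Am) we adapt the usual F{\o}lner approximations of \cite[Theorem~2.6.8]{BO}.

\begin{lem}\label{l:transport}
Let $G$ be second countable and satisfy \textup{(Am)} or \textup{(Gr)}, and let $y_i\to(x,K)$ be a sequence. Then there are complete contractions $R_i:C^*_r(K)\to C^*_r(H_{y_i})$ such that $\|R_iE_{x,K}(a)-E_{y_i}(a)\|\to0$ for all $a\in A$.
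\end{lem}

\begin{proof}
It suffices to arrange that
\begin{equation}\label{e:transport}
\|R_i(u_g)-u_{g^{(i)}}\|\to0\qquad(g\in K).
\end{equation}
Indeed, by linearity and density we may assume that $a\in C_c(G)$ is supported in an open bisection $V$. If $V$ contains an element $g$ of $K$, then $E_{x,K}(a)=a(g)u_g$, and eventually $E_{y_i}(a)=a(g^{(i)})u_{g^{(i)}}$. Otherwise $E_{x,K}(a)=0$, and eventually $E_{y_i}(a)=0$.

Under (Gr), the homomorphism identifies $K$ and all $H_{y_i}$ with subgroups of one discrete group $\Gamma$. By continuity, $g$ and $g^{(i)}$ eventually have the same image. Let $R_i$ be the inclusion $C^*_r(K)\to C^*_r(\Gamma)$ followed by the canonical conditional expectation onto $C^*_r(H_{y_i})$. Then \eqref{e:transport} holds.

Under (Am), let $F\subset K$ be finite and non-empty. For large $i$, the formula
\[
R_{i,F}(T)=\frac1{|F|}\sum_{h,k\in F}\langle Te_k,e_h\rangle\,u_{h^{(i)}}u_{k^{(i)}}^*
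\]
defines a unital completely positive map $C^*_r(K)\to C^*_r(H_{y_i})$. For each $g\in K$ we eventually have
\[
R_{i,F}(u_g)=\frac{|F\cap gF|}{|F|}\,u_{g^{(i)}}.
\]
The countable group $K$ has a F{\o}lner sequence $(F_m)$. Take $R_i=R_{i,F_{m(i)}}$ for large $i$, where $m(i)\to\infty$ so slowly that the last identity holds for $F=F_{m(i)}$ and the first $m(i)$ elements in an enumeration of $K$. This gives \eqref{e:transport}.
\end{proof}

\begin{lem}\label{l:section}
For every $f\in C_0(X,B)$ there is $b\in B$ with $\pi_x(b)=\pi_x(f(x))$ for all $x\in X$.
\end{lem}

\begin{proof}
If $f$ is a finite sum $\sum_j\varphi_j\otimes b_j$, take $b=\sum_j\varphi_jb_j$. Then $\|b\|=\sup_x\|\pi_x(f(x))\|\leq\|f\|_\infty$. The general case follows by density.
\end{proof}

We shall use Michael's selection theorem \cite[Theorem~$3.2''$]{Mi}: a lower semicontinuous map from a paracompact Hausdorff space to the non-empty closed convex subsets of a Banach space has a continuous selection. Admissibility is what provides the lower semicontinuity.

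\begin{prop}\label{p:upper}
Let $G$ be second countable and satisfy \textup{(Am)} or \textup{(Gr)}. If $w$ is a bounded admissible function, then there is a projection $P$ from $A$ onto $B$ with $\|P\|_\cb\leq1+\sup w$.
\end{prop}

\begin{proof}
For $x\in X$, let $\mathcal T(x)$ be the convex set of linear maps $T:A\to C^*_r(H_x)$ with
\[
T|_B=\pi_x\qquad\text{and}\qquad\|T-E_x\|_\cb\leq w(x).
\]
It contains $E_x$. Choose a null sequence $(a_k)$ in $A$ with dense linear span. Let $Y=c_0(\N,B)$, and put
\[
\Phi(x)=\{(b_k)\in Y:\text{there is }T\in\mathcal T(x)\text{ with }\pi_x(b_k)=T(a_k)\text{ for all }k\}.
\]
Extend $\Phi$ to the one-point compactification $X\cup\{\infty\}$, which is metrisable, by $\Phi(\infty)=\{0\}$.

Every element of $C^*_r(H_x)$ has a preimage of the same norm under $\pi_x$. Hence $\Phi(x)$ is non-empty, and
\begin{equation}\label{e:dist}
\dist(b,\Phi(x))\leq\sup_k\|T(a_k)-\pi_x(b_k)\|\qquad(b=(b_k)\in Y,\ T\in\mathcal T(x)).
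\end{equation}
The set $\Phi(x)$ is convex. It is also closed: a sequence in $\mathcal T(x)$ that converges at every $a_k$ is bounded, so it converges pointwise on $A$, and its limit lies in $\mathcal T(x)$.

To prove that $\Phi$ is lower semicontinuous, let $b=(b_k)\in\Phi(x)$, and let $y_i\to x$ be a sequence, which we may take in $X$. It is enough to show that $\dist(b,\Phi(y_i))\to0$ along a subsequence. If $x=\infty$, then $\|E_{y_i}(a)\|\to0$ for each $a\in A$, and hence uniformly on the null sequence $(a_k)$. So \eqref{e:dist} applies.

If $x\in X$, we pass to a subsequence with $y_i\to(x,K)$. Let $T\in\mathcal T(x)$ correspond to $b$, and put
\[
S=T-E_{x,K}:A\to C^*_r(K),\qquad\eta=w(x)+\kappa([K:H_x]).
\]
Then $S|_B=0$, and $\|S\|_\cb\leq\eta$ by Lemma~\ref{l:index}. Let $t_i=\min(1,w(y_i)/\eta)$, or $t_i=1$ if $\eta=0$. Since $w$ is admissible, $t_i\to1$. With $R_i$ as in Lemma~\ref{l:transport},
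\[
T_i=E_{y_i}+t_iR_iS
\]
belongs to $\mathcal T(y_i)$. Now $S(a_k)=E_{x,K}(b_k-a_k)$, so
\[
T_i(a_k)-\pi_{y_i}(b_k)=(t_iR_iE_{x,K}-E_{y_i})(b_k-a_k).
\]
The maps on the right have norm at most $2$ and tend to $0$ pointwise. They therefore tend to $0$ uniformly on the null sequence $(b_k-a_k)$. By \eqref{e:dist}, $\dist(b,\Phi(y_i))\to0$.

Let $x\mapsto(f_k(x))_k$ be a continuous selection of $\Phi$. Then $f_k\in C_0(X,B)$, and for each $x\in X$ there is $T_x\in\mathcal T(x)$ with $T_x(a_k)=\pi_x(f_k(x))$ for all $k$. The map
\[
\widetilde P=(T_x)_{x\in X}:A\to\prod_xC^*_r(H_x)
\]
has completely bounded norm at most $1+\sup w$, and it agrees with $\pi$ on $B$. By Lemma~\ref{l:section} it maps each $a_k$, and hence all of $A$, into the closed subspace $\pi(B)$. Thus $P=\pi^{-1}\widetilde P$ is the required projection.
\end{proof}

We can now state and prove the main result.

\begin{thm}\label{t:main}
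Let $G$ be a locally compact Hausdorff \'etale groupoid, let $H$ be the interior of its isotropy, and put $A=C^*_r(G)$ and $B=C^*_r(H)$.
\begin{enumerate}[\upshape (i)]
\item We have $\lambda_\cb(B,A)\geq1+\rho(G)$. If $H$ is closed, then $\lambda(B,A)=\lambda_\cb(B,A)=1$. If not, then $\lambda(B,A)\geq\sqrt{\rk(G)+3}\geq2$.
\item If $G$ is second countable and satisfies \textup{(Am)} or \textup{(Gr)}, then
\[
\lambda_\cb(B,A)=1+\rho(G),
\]
and the infimum is attained when finite. Moreover, the following are equivalent:
\begin{enumerate}[\upshape (a)]
\item there is a bounded projection from $A$ onto $B$;
\item there is a completely bounded projection from $A$ onto $B$;
\item $\rk(G)<\infty$.
\end{enumerate}
\item If $G$ is second countable and all $H_x$ are abelian, then $\lambda(B,A)=1+\rho(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
The inequalities in (i) follow from Propositions~\ref{p:lowercb}, \ref{p:admissible}(i) and~\ref{p:lowerbounded}. If $H$ is closed, then $(E_x)_x$ maps $C_c(G)$ into $\pi(C_c(H))$, and composing it with $\pi^{-1}$ gives the completely contractive projection of \cite{BNRSW}.

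For (ii), if $\rho(G)<\infty$, then Propositions~\ref{p:admissible}(ii) and~\ref{p:upper} give a projection with $\|P\|_\cb\leq1+\rho(G)$. Together with (i), this proves the formula. Since $\rho(G)\leq2\rk(G)$, it also shows that (c) implies (b). Clearly (b) implies (a), and (a) implies (c) by (i).

In (iii), condition (Am) holds and $B$ is commutative, so $\lambda(B,A)=\lambda_\cb(B,A)$.
\end{proof}

\begin{rem}
When $H$ is not abelian, part (ii) decides whether $\lambda(B,A)$ is finite, but we do not determine its exact value.
\end{rem}

\section{Projections onto $C(X)'_*$ and $C(X)'_1$}\label{s:homeo}

We return to a homeomorphism $\sigma$ of a compact Hausdorff space $X$, and begin with the $C^*$-algebra.

\begin{thm}\label{t:cstar}
Put $\lambda_*=\lambda(C(X)'_*,C^*(\Sigma))$.
\begin{enumerate}[\upshape (i)]
\item We have $\lambda_*\geq1+\rho(\Sigma)$. In particular, there is a projection of norm less than $2$ if and only if every $U_k$ is closed.
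\item If $X$ is metrisable, then $\lambda_*=1+\rho(\Sigma)$, and the infimum is attained when finite. Hence $C(X)'_*$ is complemented if and only if $D_2^m(X)=\emptyset$ for some $m$.
\item The values of $\lambda_*$ for metrisable $X$ are precisely $\infty$ and the numbers
\[
1+\sum_{j=1}^m2\Bigl(1-\frac1{q_j}\Bigr)\qquad(m\geq0,\ q_j\in\{2,3,\dots,\infty\}).
\]
Each of them occurs for a countable $X$.
\item Let $X$ be a closed connected manifold. Then $\lambda_*=1$ if $\sigma$ has finite order or $U_k=\emptyset$ for all $k\neq0$. In all other cases $\lambda_*=3$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $C(X)'_*$ is commutative, (i) and (ii) are special cases of Theorem~\ref{t:main}. Parts (iii) and (iv) then follow from Propositions~\ref{p:values} and~\ref{p:manifold}.
\end{proof}

In $\ell^1(\Sigma)$ the coefficients can be treated one at a time, so that successive jumps do not accumulate. If all $U_k$ are closed, let $\chi_k$ be the characteristic function of $U_k$. Then
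\[
E'_1\Bigl(\sum_kf_k\delta^k\Bigr)=\sum_k\chi_kf_k\delta^k
\]
is the norm one projection of \cite[Theorem~5.7]{dJT}.

\begin{thm}\label{t:lone}
Put $\lambda_1=\lambda(C(X)'_1,\ell^1(\Sigma))$.
\begin{enumerate}[\upshape (i)]
\item We have $\lambda_1=\sup_k\lambda(C_0(U_k),C(X))$.
\item If some $U_k$ is not closed, then $\lambda_1\geq2$. If in addition $X$ is metrisable, then there is a projection of norm exactly $2$.
\item If all $U_k$ are closed, then $E'_1$ is the only norm one projection from $\ell^1(\Sigma)$ onto $C(X)'_1$ if and only if $U_1\neq\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $P$ be a bounded projection onto $C(X)'_1$, and let $P_kf$ be the coefficient of $\delta^k$ in $P(f\delta^k)$. Then $P_k$ projects $C(X)$ onto $C_0(U_k)$, and $\|P_k\|\leq\|P\|$. Conversely, uniformly bounded projections $P_k$ define a projection $\sum_kf_k\delta^k\mapsto\sum_k(P_kf_k)\delta^k$ of norm $\sup_k\|P_k\|$.

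(ii) Both assertions reduce by (i) to classical facts on ideals of $C(X)$. Suppose that $U_k$ is not closed and that $P_k$ projects onto $C_0(U_k)$. Since $P_k1$ vanishes at a boundary point of $U_k$, for each $\varepsilon>0$ there is $y\in U_k$ with $|P_k1(y)|<\varepsilon$. Take $\varphi\in C_c(U_k)$ with $0\leq\varphi\leq1$ and $\varphi(y)=1$. Then $|P_k(1-2\varphi)(y)|>2-\varepsilon$, so $\|P_k\|\geq2$. If $X$ is metrisable, the Borsuk--Dugundji theorem \cite{Du} gives a linear contraction $J_k:C(X\setminus U_k)\to C(X)$ that extends functions. The projections $P_kf=f-J_k(f|_{X\setminus U_k})$ have norm at most $2$.

(iii) If $U_1=\emptyset$, then
\[
\sum_kf_k\delta^k\longmapsto f_1\delta^0+\sum_{k\neq1}\chi_kf_k\delta^k
\]
is a second norm one projection onto $C(X)'_1$.

Suppose that $U_1\neq\emptyset$. Then every $U_k$ is non-empty, since it contains $U_1$. Let $P$ be a norm one projection, let $f\in C(X)$ vanish on $U_k$ with $\|f\|_\infty\leq1$, and write $P(f\delta^k)=\sum_lg_l\delta^l$. As $g_k$ vanishes off $U_k$, there is a scalar $\zeta$ of modulus $1$ with $\|\zeta\chi_k+g_k\|_\infty=1+\|g_k\|_\infty$. The element $(\zeta\chi_k+f)\delta^k$ has norm $1$, and its image under $P$ has norm $1+\sum_l\|g_l\|_\infty$. Hence $P(f\delta^k)=0$. It follows that $P=E'_1$.
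\end{proof}

\begin{rem}
For metrisable $X$, the subalgebra $C(X)'_1$ is thus always complemented. By Theorem~\ref{t:cstar}(iii), its closure in the enveloping $C^*$-algebra need not be.
\end{rem}

\section{Two counterexamples}\label{s:counter}

The formula $\lambda_\cb(B,A)=1+\rho(G)$ makes sense for every Hausdorff \'etale groupoid. We show that it can fail, even in rank one, if either hypothesis of Theorem~\ref{t:main}(ii) is removed. First we drop second countability.

\begin{prop}
There is a homeomorphism of order two of a compact Hausdorff space such that $\rho(\Sigma)=1$, while neither $C(X)'_*$ nor $C(X)'_1$ is complemented.
\end{prop}

\begin{proof}
Let $X=(\beta\N\times\{0\})\cup((\beta\N\setminus\N)\times[-1,1])$ and $\sigma(z,t)=(z,-t)$. Then $U_1=\N\times\{0\}$ is not closed, and $n=2$ off $U_1$. So $\rho(\Sigma)=1$.

If $P$ were a bounded projection onto either commutant, then taking the coefficient of $\delta$ in $P(f\delta)$ would give a bounded projection from $C(X)$ onto $C_0(U_1)$. The functions that do not depend on $t$ form a copy of $\ell^\infty$, in which $C_0(U_1)$ is $c_0$. This contradicts Phillips' theorem \cite{Ph} that $c_0$ is not complemented in $\ell^\infty$.
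\end{proof}

Next we drop (Am) and (Gr). The groupoid below is a variant of those of Higson, Lafforgue and Skandalis \cite{HLS}, and the use of property (T) follows Wassermann \cite{Wa}. Recall that $\Gamma=SL_3(\Z)$ has property (T). Hence $C^*(\Gamma)$ contains a projection, the Kazhdan projection, which acts in every unitary representation as the projection onto the invariant vectors; see \cite[Chapters~12 and~17]{BO}.

\begin{prop}
There is a second countable Hausdorff \'etale groupoid, with all $H_x$ finite, $\rk(G)=1$ and $\rho(G)=2$, for which $\lambda_\cb(B,A)=\infty$.
\end{prop}

\begin{proof}
Let $\Pi$ be the set of primes, and put $\Gamma_p=SL_3(\Z/p\Z)$. Let $X$ be the one-point compactification of the discrete set $\Pi\sqcup\Gamma$. Let $\Gamma$ act by left translation on $\Gamma$, and trivially on $\Pi\cup\{\infty\}$. Let $G$ be the quotient of $\Gamma\ltimes X$ in which $(g,p)$ and $(h,p)$ are identified when $p\in\Pi$ and $g\equiv h\pmod p$. The images $V_g$ of the sets $\{g\}\times X$ are compact open bisections covering $G$. Two distinct ones meet in a finite set of isolated points, so $G$ is a second countable Hausdorff \'etale groupoid.

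We have $H_p=G_p=\Gamma_p$ for $p\in\Pi$, and all other $H_x$ are trivial. The only non-isolated unit is $\infty$, and $p\to(\infty,\Gamma)$ as $p$ increases. Hence $D_q(X)=\{\infty\}$ for all $q$, so that $\rk(G)=1$ and $\rho(G)=2$.

Choose a non-trivial irreducible representation $\tau_p$ of $\Gamma_p$, of dimension $d_p$, and put $C=\prod_pM_{d_p}$. All tensor products below are minimal. Let $Q\in A\otimes C$ be the image of the Kazhdan projection under the unitary representation $g\mapsto1_{V_g}\otimes(\tau_p(g))_p$, and let $Q_p\in A\otimes M_{d_p}$ be its coordinates. Then $(L_x\otimes\id)(Q_p)$ projects onto the invariant vectors of $\ell^2(G_x)\otimes\tau_p$. There are three cases.
\begin{itemize}
\item If $x\notin\Pi$, this is a multiple of the regular representation of $\Gamma$, and there are no non-zero invariant vectors.
\item If $x=p'\in\Pi\setminus\{p\}$, there are none either, because $\Gamma$ maps onto $\Gamma_{p'}\times\Gamma_p$.
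\item If $x=p$, this is a multiple of the regular representation of $\Gamma_p$, and there are non-zero invariant vectors.
\end{itemize}
So $Q_p$ is a non-zero projection whose entries are supported in $H_p$. In particular $Q_p\in B\otimes M_{d_p}$.

Suppose that $P$ is a completely bounded projection onto $B$. Then $(P\otimes\id)(Q)$ lies in $B\otimes C$ and has the same coordinates as $Q$. Hence $Q\in B\otimes C$. Every element of $C_c(H)$ is the sum of a function in $C(X)$ and a finitely supported function. By density, it follows that
\[
\|(\pi_p\otimes\id)(Q)-1\otimes(\pi_\infty\otimes\id)(Q)\|\to0\qquad(p\to\infty).
\]
But $(\pi_\infty\otimes\id)(Q)=0$, whereas each $(\pi_p\otimes\id)(Q)$ is a non-zero projection. This is a contradiction.
\end{proof}

\appendix

\section{Topological results on limit groups}

We first relate $\rho(G)$ to admissible functions, for arbitrary $G$. We then compute $\rho(\Sigma)$ for the systems in Theorem~\ref{t:cstar}.

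\begin{prop}\label{p:admissible}\quad
\begin{enumerate}[\upshape (i)]
\item Every admissible function $w$ satisfies $\sup w\geq\rho(G)$.
\item If $\rho(G)<\infty$, then there is an admissible function with values in $[0,\rho(G)]$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We may assume that $w$ is bounded. If $w\leq t$ on $S$, then admissibility and lower semicontinuity give $w\leq t-\kappa(q)$ on $D_q(S)$. Hence $0\leq w\leq\sup w-\kappa(\bq)$ on $X_\bq$.

(ii) Write $\rho=\rho(G)$, and let $\beta(x)=\sup\{\kappa(\bq):x\in X_\bq\}$. We show that $\rho-\beta$ is admissible. Let $y_i\to(x,K)$ and $t=\limsup_i\beta(y_i)$. After passing to a subnet, we may assume that $\beta(y_i)\to t$.

Fix an integer $M\geq2$. A tuple $\bq$ with $X_\bq\neq\emptyset$ has length at most $\rho$. Replacing each $q_j$ by $\min(q_j,M)$ can only enlarge $X_\bq$, and it lowers $\kappa(\bq)$ by at most $2\rho/M$. Only finitely many tuples arise in this way. So there is a single $\bq$, with $\kappa(\bq)\geq t-(2\rho+1)/M$, such that a subnet of $(y_i)$ lies in $X_\bq$.

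Then $x\in X_\bq$, since this set is closed. Also $x\in D_q(X_\bq)$ for every integer $q$ with $2\leq q\leq[K:H_x]$. Therefore $\beta(x)\geq\kappa(\bq)+\kappa([K:H_x])$. Letting $M\to\infty$ gives $\beta(x)\geq t+\kappa([K:H_x])$, as required.
\end{proof}

\begin{prop}\label{p:values}
Let $\mathcal V$ consist of $\infty$ and all sums $\sum_{j=1}^m\kappa(q_j)$ with $m\geq0$ and $q_j\in\{2,3,\dots,\infty\}$. Then $\rho(G)\in\mathcal V$ for every $G$. Every element of $\mathcal V$ equals $\rho(\Sigma)$ for a homeomorphism of a countable compact metrisable space.
\end{prop}

\begin{proof}
The sums of a given length $m$ form a compact subset of $[m,2m]$. Hence $\mathcal V$ is closed in $[0,\infty]$, which proves the first assertion.

Fix a tuple $\bq=(q_1,\dots,q_m)$ of integers $\geq2$ and an integer $N\geq1$. Put $n_j=Nq_{j+1}\cdots q_m$ for $0\leq j\leq m$. Let $Z$ be the ordinal interval $[0,\omega^m]$, and let $Z_j$ be the set of isolated points of its $(m-j)$-th derived set. These non-empty sets partition $Z$. Each $Z_j\cup\dots\cup Z_m$ is open, and $Z_{j-1}\subset\overline{Z_j}$.

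Let $(z_k)_{k\geq1}$ list every point of $Z$ infinitely often. If $z_k\in Z_j$, put $O_k=\{(z_k,\zeta/k):\zeta^{n_j}=1\}$. Then
\[
X=(Z\times\{0\})\cup\bigcup_kO_k\subset Z\times\C
\]
is countable and compact. Let $\sigma$ fix $Z\times\{0\}$ pointwise and permute each $O_k$ cyclically. This is a homeomorphism.

If the first coordinate of $x$ lies in $Z_j$, then all periods near $x$ divide $n_j$, and every neighbourhood of $x$ contains a point of period $n_j$. So $n(x)=n_j$. It follows that $Z_{j-1}\times\{0\}\subset D_{q_j}(Z_j\times\{0\})$, and hence $X_\bq\neq\emptyset$. On the other hand, define $w(x)=\kappa(q_1)+\dots+\kappa(q_j)$ when $n(x)=n_j$. Since $\kappa(qq')\leq\kappa(q)+\kappa(q')$, this function is admissible. By Proposition~\ref{p:admissible}(i), $\rho(\Sigma)=\kappa(\bq)$.

An arbitrary element of $\mathcal V$ has the form $\sup_N\kappa(\bq^N)$ for some tuples $\bq^N$ of integers. Construct a system as above for each pair $(\bq^N,N)$, and take the one-point compactification of their disjoint union, with the new point fixed. Since $n\geq N$ on the $N$-th system, the only limit group at the new point is trivial. So the functions $w$, extended by $0$ at that point, combine to an admissible function. The resulting system has $\rho(\Sigma)=\sup_N\kappa(\bq^N)$.
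\end{proof}

For the last result we use Newman's theorem \cite{Ne}: a homeomorphism of finite order of a connected manifold that is the identity on a non-empty open set is the identity.

\begin{prop}\label{p:manifold}
Let $X$ be a closed connected manifold. If $\sigma$ has finite order or $U_k=\emptyset$ for all $k\neq0$, then $\rho(\Sigma)=0$. Otherwise $\rho(\Sigma)=2$.
\end{prop}

\begin{proof}
Suppose that $y_i\to(x,K)$ with $n(x)<\infty$, and let $k\in K$. Let $V$ be the component of $U_{n(x)}$ containing $x$. Since $\sigma^k$ fixes $x$, it restricts to a homeomorphism of $V$, of finite order. It is the identity on the open set $V\cap U_k$, which contains $y_i$ for large $i$. By Newman's theorem $k\in H_x$. Thus $K=H_x$ whenever $n(x)<\infty$.

This gives $\rho(\Sigma)=0$ if $\sigma$ has finite order. If $U_k=\emptyset$ for all $k\neq0$, then $H=X$ is closed, and again $\rho(\Sigma)=0$.

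In the remaining case some $U_k$ is neither empty nor all of $X$, so it is not closed, and $D_2(X)\neq\emptyset$. By the first paragraph, $K\neq H_x$ is possible only if $H_x=\{0\}$, and then the index is infinite. Hence $D_q(X)=D_2(X)$ for all $q$, and this set is contained in the closed set $\{x:n(x)=\infty\}$. Nets in the latter set have trivial limit group, so $D_2^2(X)=\emptyset$. Therefore $\rho(\Sigma)=2$.
\end{proof}

\end{document}
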